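\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=430pt,marginratio=1:1]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\newcommand\Q{\mathbb Q}
\newcommand\PP{\mathbb P}
\newcommand\TT{\mathbb T}
\renewcommand\O{\mathcal O}
\newcommand\vir{\mathrm{vir}}
\newcommand\DT{\mathrm{DT}}
\newcommand\PT{\mathrm{PT}}
\newcommand\Cr{\mathrm{Cr}}
\newcommand\sv{\mathsf v}
\newcommand\sw{\mathsf w}
\newcommand\sx{\mathsf x}
\newcommand\sV{\mathsf V}
\newcommand\sZ{\mathsf Z}
\newcommand\one{\mathbf 1}
\newcommand\ol{\overline}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\End{End}
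\DeclareMathOperator\Quot{Quot}
\DeclareMathOperator\Rep{Rep}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\ct{ct}
\DeclareMathOperator\wt{wt}
\DeclareMathOperator\tr{tr}

\title[$K$-theoretic DT/PT via a flop]{A short proof of the $K$-theoretic DT/PT correspondence for toric Calabi-Yau 4-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cao, Kool and Monavari deduced a $K$-theoretic DT/PT correspondence for toric Calabi-Yau 4-folds from a conjectural identity of vertices. We prove this identity, with the signs they predicted, and obtain their theorem with no conjectural hypothesis.

At $y=t_4^r$, the DT and PT vertices turn out to be equivariant Hirzebruch genera of smooth moduli spaces of quiver representations, and these can be compared by a flop. The proof uses no 4-fold virtual classes, master spaces or edge terms.
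\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a toric Calabi-Yau 4-fold in the sense of \cite{CKM}, and let $\beta\in H_2(X,\Z)$. Curves in class $\beta$ can be counted on two moduli spaces:
\begin{itemize}
\item the Hilbert scheme $I_n(X,\beta)$ of proper subschemes $Z$ of dimension $\leqslant 1$ with $\chi(\O_Z)=n$,
\item the space $P_n(X,\beta)$ of stable pairs $(F,s)$ with $\chi(F)=n$ \cite{PT}.
\end{itemize}
Cao, Kool and Monavari \cite{CKM} extended Nekrasov's genus \cite{Nek} to both spaces. They showed that the two generating series differ by the series of points, provided a conjecture on the 4-fold vertex holds. We shorten this deduction and prove the identity that it assumes.

\subsection{Nekrasov genus}

Let $\TT=(\C^*)^4$, and let $T=\{t_1t_2t_3t_4=1\}$ be the Calabi-Yau subtorus. The coordinate $x_i$ on $\C^4$ has character $t_i$, and $y$ is a character of an auxiliary $\C^*$. For a virtual character $G=\sum_\tau m_\tau\tau$, write $\ol G$ for its dual and $\ct G=m_1$ for its constant term. When $\ct G\geqslant0$, put
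$$[G]:=\prod_\tau(\tau^{\frac12}-\tau^{-\frac12})^{m_\tau}.$$
This is zero if $\ct G>0$. Since $[\tau^{-1}]=-[\tau]$, every $G$ satisfies
\begin{equation}\label{sign}
[G-\ol G]=(-1)^{\rk G-\ct G}.
\end{equation}
A \emph{square root} of $G$ is a character $\sqrt G$ with $\sqrt G+\ol{\sqrt G}=G$. By \eqref{sign}, the brackets of two square roots agree up to sign.

A fixed point of either moduli space gives a sheaf $F$, where $F=\O_Z$ for the Hilbert scheme. Its virtual tangent space is the $T$-character
$$T^\vir_F=\chi(\O_X,F)+\chi(F,\O_X)-\chi(F,F).$$
For a $T$-equivariant line bundle $L$, the invariants $I_{n,\beta}(L,y)$ and $P_{n,\beta}(L,y)$ of \cite[Def.~1.2]{CKM} are the sums
\begin{equation}\label{genus}
\sum_F\pm\Big[-\sqrt{T_F^\vir}+y\,\ol{\chi(X,L\otimes F)}\Big]
\end{equation}
over the fixed points, with one sign to be chosen at each. For stable pairs one assumes that $\bigcup_nP_n(X,\beta)^\TT$ is at most 0-dimensional. The definition rests on the fact that the $T$-fixed points are then finite in number, reduced and $\TT$-fixed \cite{CK}.

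\subsection{$K$-theoretic DT/PT correspondence}

The following is \cite[Thm.~1.7]{CKM} with its conjectural hypothesis removed.

\begin{theorem}\label{global}
Let $X$ be a toric Calabi-Yau 4-fold, $L$ a $T$-equivariant line bundle on $X$, and $\beta$ a class for which $\bigcup_nP_n(X,\beta)^\TT$ is at most 0-dimensional. For suitable signs,
$$\sum_nI_{n,\beta}(L,y)\,q^n=\sum_nP_{n,\beta}(L,y)\,q^n\cdot\sum_nI_{n,0}(L,y)\,q^n.$$
\end{theorem}

To state the local version, let $C\subseteq\C^4$ be a $\TT$-fixed Cohen-Macaulay curve, possibly empty, supported on the $x_1$- and $x_2$-axes. Let $Z_C$ be the character of $\O_C$, and let
$$H:=\Gamma(C\setminus0,\O_C)/\Gamma(C,\O_C).$$
A \emph{DT configuration} is the set $K\subseteq\Z^4$ of weights of a finite length graded quotient of the ideal $I_C$. A \emph{PT configuration} is the set of weights of a finite length graded submodule of $H$. They describe the fixed subschemes and the fixed stable pairs with underlying curve $C$; see \cite[Prop.~1.8]{PT} for the latter.

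We identify $K$ with $\sum_{w\in K}t^w$, write $P_{123}=(1-t_1)(1-t_2)(1-t_3)$ and so on, and define on $T\times\C^*$
\begin{align*}
\sv_K&:=K-\ol P_{123}\big(\ol Z_CK+Z_C\ol K+K\ol K\big),\\
\delta(K)&:=\#\{(a,a,a,d)\in K:a<d\},\\
\sw(K)&:=(-1)^{|K|+\delta(K)}\,[-\sv_K+y\ol K].
\end{align*}
We will see that $\ct\sv_K\leqslant0$, so the bracket is defined. Let $\sV_C^\DT$ and $\sV_C^\PT$ be the series $\sum_K\sw(K)q^{|K|}$, summed over DT and PT configurations respectively.

\begin{theorem}\label{vertex}
We have $\sV^\DT_C=\sV^\PT_C\cdot\sV^\DT_\varnothing$. Consequently, for all finite plane partitions of which at most two are non-empty, there are signs for which the vertices of \cite{CKM} satisfy
$$\sV^\DT_{\lambda\mu\nu\rho}=\sV^\PT_{\lambda\mu\nu\rho}\,\sV^\DT_{\varnothing\varnothing\varnothing\varnothing}.$$
\end{theorem}

This is the existence statement of \cite[Conj.~1.6]{CKM}. Up to a sign depending only on $C$, our signs are those proposed in \cite[Rem.~2.18]{CKM}, which extend the rule of Nekrasov-Piazzalunga \cite{NP}. The conjecture also predicts that the signs are unique. We do not prove this, and Theorem \ref{global} does not need it.

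\subsection{Reduction to 3-folds}

Each coefficient of the vertex identity is a Laurent polynomial in $y^{\frac12}$. It is therefore enough to treat $y=t_4^r$ for large $r$. Regard $E=I_C/(x_4^r)$ as a sheaf of rank $r$ on $\C^3$. There are two steps.
\begin{enumerate}
\item The Quot schemes of $E$ and of $\mathcal Ext^1(E,\O)$ lie in critical loci on smooth quiver moduli spaces $M^+$ and $M^-$. After adding $r$ arrows, $M^+$ and $M^-$ differ by a flop. This relates their Hirzebruch genera (Proposition \ref{wall}).
\item Multiplication by $x_4$ gives a vector field on each Quot scheme, and on $T$ this becomes a cosection. Only the modules stable under $x_4$ then contribute to the genera, and these are the 4-dimensional configurations (Proposition \ref{CYrestr}).
\end{enumerate}
The sign rule falls out of \eqref{sign}. The general results we rely on are localization, the vanishing of a virtual class with a surjective cosection, and weak factorization. No result proved in \cite{CKM} is used.

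\subsection{Relations with other works}

To our knowledge, the identity of Theorem \ref{vertex} has not been proved before. Its 3-fold analogue, for any number of legs, is a theorem of Kuhn-Liu-Thimm \cite{KLT}. They use master spaces and propose that method for 4-folds, and a general 4-fold wall-crossing formula has since been established in \cite{BKLT}. Our argument bypasses this machinery. It does not treat Liu's PT vertex with three or four legs \cite{Liu}, which lies outside the scope of \cite{CKM}.

Several ingredients have precedents. Kimura-Noshita obtain the DT and PT vertices as Jeffrey-Kirwan residues of a single integrand \cite{KN2}. They also build solid partitions from 3-dimensional layers, which is close to our specialization $y=t_4^r$, and derive the sign rule for points \cite{KN1}. The comparison of the two Quot schemes appears for Euler characteristics in Gholampour-Kool \cite{GK}. Our quiver is the DT/PT quiver of P\u adurariu-Toda \cite{PaT}, with the higher framing of \cite{Chu}, and our potential extends that of Beentjes-Ricolfi \cite{BR}. Related wall-crossing formulae for Hirzebruch genera of quiver moduli are proved in \cite{OS,AKL}. Limits of equivariant parameters are used here as in \cite{NO,O}. Pairing a symmetric obstruction theory with a vector field is familiar from \cite{MPT}. Lemmas \ref{symm} and \ref{flop} are known, and we include proofs.

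\section{$K$-theoretic vertex}

\subsection{Fixed loci}

Let $e_1,\dots,e_4$ be the standard basis of $\Z^4$, put $\one=(1,1,1,1)$, and order $\Z^4$ componentwise. A weight is trivial on $T$ exactly when it lies in $\Z\one$.

The two legs of $C$ are given by finitely supported non-increasing functions $\lambda,\mu\colon\N^2\to\N$. The monomials of $I_C$ are the $x^w$ with $w_1\geqslant\mu(w_3,w_4)$ and $w_2\geqslant\lambda(w_3,w_4)$. Fix $r\geqslant1$ with $x_4^r\in I_C$, and put $E:=I_C/(x_4^r)$. Its weights are
$$\wt E=\{w\in\N^4:\ w_1\geqslant\mu(w_3,w_4),\ w_2\geqslant\lambda(w_3,w_4),\ w_4<r\}.$$
The module $H$ is the quotient of $\O_C[x_1^{-1}]\oplus\O_C[x_2^{-1}]$ by the diagonal copy of $\O_C$. Hence
$$\wt H=\{w\in\Z^2\times\N^2:\ w_1<\mu(w_3,w_4),\ w_2<\lambda(w_3,w_4),\ \max(w_1,w_2)\geqslant0\}.$$
This set is bounded above, and all its elements have $w_4<r$. The following properties are immediate.
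\begin{itemize}
\item[(a)] The non-zero weight spaces of $E$ and $H$ are 1-dimensional. Multiplication by $x_i$ is non-zero from weight $w$ to weight $w+e_i$ whenever both weights occur. Graded submodules and quotients inherit this property.
\item[(b)] The sets $\wt E$ and $\wt H$ are convex: if $w\leqslant w'\leqslant w''$ and $w,w''$ lie in the set, then so does $w'$.
\item[(c)] No weight of $H$ is $\geqslant$ a weight of $E$.
\end{itemize}

Put $R:=\C[x_1,x_2,x_3]$. The next lemma is the combinatorial core of the proof.

\begin{lemma}\label{vanish}
We have $\Hom_R(\mathcal A,\mathcal B)^T=0$ in each of the following cases:
\begin{enumerate}
\item $\mathcal A=E$ and $\mathcal B=H$;
\item $\mathcal A\subseteq E$ is a graded $R[x_4]$-submodule of finite colength and $\mathcal B=E/\mathcal A$;
\item $\mathcal A\subseteq H$ is a graded $R[x_4]$-submodule of finite length and $\mathcal B=H/\mathcal A$.
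\end{enumerate}
\end{lemma}

\begin{proof}
Otherwise there is a non-zero $R$-linear map $\phi$ which is homogeneous of degree $k\one$ for some $k\in\Z$. In all three cases, no weight of $\mathcal B$ is $\geqslant$ a weight of $\mathcal A$, so $k\leqslant-1$.

Only finitely many $v$ satisfy $\phi(\mathcal A_v)\neq0$; in case (1) this holds because $\wt H$ is bounded above. Among them choose one maximizing $v_1+v_2-v_3$, and put $w=v+k\one\in\wt\mathcal B$. Maximality and (a) give
$$w+e_1\notin\wt\mathcal B,\qquad w+e_2\notin\wt\mathcal B,\qquad v-e_3\notin\wt\mathcal A.$$
Since $k\leqslant-1$, we also have
$$w\leqslant w+e_1\leqslant w+e_1+e_2\leqslant v-e_3\leqslant v.$$
In cases (2) and (3), this chain lies in $\wt E$, respectively $\wt H$, by (b). So $w+e_1\in\wt\mathcal A$, and therefore $v-e_3\in\wt\mathcal A$, a contradiction. In case (1), the first two exclusions mean that $w_1+1=\mu(w_3,w_4)$ and $w_2+1=\lambda(w_3,w_4)$. So $w+e_1+e_2\in\wt E$, and again $v-e_3\in\wt E$.
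\end{proof}

\subsection{Symmetry of the vertex without legs}

The definition of $\sw(K)$ singles out the fourth coordinate. For $C=\varnothing$ this choice is immaterial, as Monavari showed \cite{Mon}.

\begin{lemma}\label{symm}
For $C=\varnothing$, the weight $\sw(K)$ does not depend on the ordering of the four coordinates.
\end{lemma}

\begin{proof}
Symmetry in the first three is clear. Let $\sv'_K$ and $\delta'(K)$ be defined with the roles of the indices $3$ and $4$ exchanged. Put $G_i=t_i^{-1}\ol P_{12}K\ol K$. Then $\sv_K-\sv_K'=G_3-G_4$, $\ol G_3=t^\one G_4$ and $\rk G_3=0$. By \eqref{sign}, it suffices to show that $\ct(G_3|_T)\equiv\delta(K)+\delta'(K)$ modulo 2.

Denote the coefficient of $t^w$ by a subscript $w$. From $\ol G_3=t^\one G_4$ we get
$$\ct(G_3|_T)=\sum_{m\geqslant0}\big((G_3)_{m\one}+(G_4)_{m\one}\big),\qquad(G_3)_{m\one}=\sum_{w\in K}(P_{12}K)_{w-e_3-m\one}.$$
In weights $\leqslant w$, where $w\in K$, the character $P_{12}K$ agrees with the series $(1-t_3)^{-1}(1-t_4)^{-1}$. So for $m\geqslant0$, the number $(G_3)_{m\one}$ counts the boxes $(m,m,k,l)\in K$ with $k>m$ and $l\geqslant m$. Likewise $(G_4)_{m\one}$ counts those with $k\geqslant m$ and $l>m$. The boxes counted exactly once are those counted by $\delta(K)+\delta'(K)$.
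\end{proof}

\section{Wall-crossing for smooth quiver moduli}

\subsection{Hirzebruch genus and flops}

Let a torus act on an affine variety $Y_0$ with a single fixed point. If $Y$ is smooth and equivariantly projective over $Y_0$, then its fixed locus is projective, and localization defines
$$\chi_u(Y):=\sum_p(-u)^p\chi(Y,\Omega_Y^p),\qquad\widehat\chi_u(Y):=(-u^{\frac12})^{-\dim Y}\chi_u(Y).$$
Write $(c)_u=(u^c-1)/(u-1)$. We use the standard formulae for the projectivization of an equivariant vector bundle $\mathcal E$ of rank $c$ on $\Sigma$, and for the blow-up of a smooth invariant centre $\Sigma$ of codimension $c$ (see e.g.\ \cite{Web}):
\begin{equation}\label{blowup}
\chi_u(\PP(\mathcal E))=(c)_u\,\chi_u(\Sigma),\qquad\chi_u(\mathrm{Bl}_\Sigma Y)=\chi_u(Y)+\big((c)_u-1\big)\chi_u(\Sigma).
\end{equation}

The next lemma is an equivariant case of the invariance of the Hirzebruch genus under $K$-equivalence \cite{Bat,BL,Wae}.

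\begin{lemma}\label{flop}
Let $Y^+$ and $Y^-$ be irreducible varieties as above. Suppose that an equivariant birational map over $Y_0$ identifies a nowhere vanishing top form on $Y^+$ with one on $Y^-$. Then $\chi_u(Y^+)=\chi_u(Y^-)$.
\end{lemma}

\begin{proof}
Choose smooth projective equivariant compactifications of $Y^\pm$ over a compactification of $Y_0$. Apply equivariant resolution and weak factorization \cite[Thm.~0.3.1]{AKMW}, and restrict to the part over $Y_0$. This connects $Y^+$ to $Y^-$ by blow-ups and blow-downs along smooth invariant centres, with the following properties. Every intermediate variety $Y$ is projective over $Y^+$ or $Y^-$. The exceptional divisor of this map has simple normal crossings, also with the centre that is blown up in $Y$.

On each $Y$, the given top form has an effective divisor $\sum_jd_jD_j$ supported on the exceptional divisor. Put $D_J=\bigcap_{j\in J}D_j$, with $D_\varnothing=Y$, and define Batyrev's expression
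$$\mathsf S(Y):=\sum_J\varphi_J\,\chi_u(D_J),\qquad\varphi_J:=\prod_{j\in J}\varphi_j,\qquad\varphi_j:=\frac1{(d_j+1)_u}-1.$$
Then $\mathsf S(Y^\pm)=\chi_u(Y^\pm)$. It remains to show that $\mathsf S$ is unchanged by blowing up a connected centre $\Sigma$ of codimension $c$.

Let $J_0=\{j:\Sigma\subseteq D_j\}$. The new divisor $D_0$ has multiplicity $d_0$, where $d_0+1=c+\sum_{j\in J_0}d_j$. For $J'\subseteq J_0$ and $J''$ disjoint from $J_0$, the stratum $D_{J'\cup J''}$ is blown up along $\Sigma\cap D_{J''}$, which has codimension $c-|J'|$ in it. By \eqref{blowup}, $\mathsf S$ changes by
$$\sum_{J''}\varphi_{J''}\,\chi_u(\Sigma\cap D_{J''})\sum_{J'\subseteq J_0}\varphi_{J'}\Big(\frac{(c-|J'|)_u}{(d_0+1)_u}-1\Big).$$
The inner sum vanishes. Indeed $1+\varphi_j/u=u^{d_j}(1+\varphi_j)$, so
\[\sum_{J'}\varphi_{J'}(u^{c-|J'|}-1)=u^c\prod_{j\in J_0}\Big(1+\frac{\varphi_j}u\Big)-\prod_{j\in J_0}(1+\varphi_j)=(u^{d_0+1}-1)\sum_{J'}\varphi_{J'}.\qedhere\]
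\end{proof}

\subsection{The three loop quiver}

Let $A,B$ be representations of $\TT$, and let $V=\C^n$. Consider
$$\Rep:=\End(V)^{\oplus3}\oplus\Hom(A,V)\oplus\Hom(V,B)\ni(\sx_1,\sx_2,\sx_3,f,g),$$
where the matrix entries of $\sx_i$ have character $t_i$. Call a point \emph{cyclic} if the image of $f$ generates $V$ under the $\sx_i$. Call it \emph{cocyclic} if $\ker g$ contains no non-zero subspace stable under the $\sx_i$.

The group $\GL(V)$ acts freely on both open sets. Their quotients $M^+_n(A,B)$ and $M^-_n(A,B)$ are the two GIT quotients of $\Rep$. They are smooth, and projective over the affine quotient $M_0$. In terms of the tautological bundle $V$, their tangent bundles have class
\begin{equation}\label{tangent}
T_M=(t_1^{-1}+t_2^{-1}+t_3^{-1}-1)V\ol V+\ol AV+B\ol V.
\end{equation}
We assume that
\begin{equation}\label{star}
\text{no weight of $B$ is $\geqslant$ a weight of $A$.}
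\end{equation}
The functions on $M_0$ are generated by traces of non-empty words in the $\sx_i$ and by matrix entries of $g\circ(\text{word})\circ f$ \cite{LP}. By \eqref{star}, all these generators have non-zero weight. So $M_0$ has a single fixed point, and we can define
$$\sZ^\pm(A,B):=\sum_{n\geqslant0}\widehat\chi_u\big(M_n^\pm(A,B)\big)\,q^n.$$

\begin{proposition}\label{wall}
Suppose that \eqref{star} holds and $\dim A-\dim B=r\geqslant1$. For any $r$-dimensional representation $S$ of $\TT$,
$$\sZ^+(A,B)=\sZ^-(A,B)\cdot\sZ^+(S,0).$$
\end{proposition}

\begin{proof}
Let $B'=B\oplus s\,\C^r$, where $s$ is the standard character of an extra $\C^*$. For $(A,B')$, the affine quotient again has a single fixed point under $\TT\times\C^*$. As $\dim A=\dim B'$, a constant volume form on $\Rep$ is $\GL(V)$-invariant. Contracting it with a basis of $\mathfrak{gl}(V)$ gives nowhere vanishing top forms on $M_n^\pm(A,B')$. They agree on the dense open set of points that are both cyclic and cocyclic. By Lemma \ref{flop},
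$$\widehat\chi_u(M_n^+(A,B'))=\widehat\chi_u(M_n^-(A,B')).$$

Now let $s\to\infty$. In the localization formula for $\widehat\chi_u$, a normal weight $\tau$ contributes $-u^{-\frac12}(1-u\tau^{-1})/(1-\tau^{-1})$. This tends to $(-u^{\frac12})^{\mp1}$ when $\tau$ has $s$-degree $\pm1$. Hence the limit is
$$\sum_F(-u^{\frac12})^{N_--N_+}\,\widehat\chi_u(F),$$
where $F$ runs over the components of the $\C^*$-fixed locus, and $N_\pm$ is the rank of the part of the normal bundle of $s$-degree $\pm1$.

On the cyclic side, the fixed locus is $M_n^+(A,B)$, with $N_+=rn$ and $N_-=0$. On the cocyclic side, a fixed point has $V=V_0\oplus sV_1$. So the fixed locus is the union of the products $M^-_{n_0}(A,B)\times M^-_{n_1}(0,\C^r)$ with $n_0+n_1=n$. By \eqref{tangent},
$$N_+=2n_0n_1+n_1\dim A+rn_0,\qquad N_-=2n_0n_1+n_1\dim B.$$
Thus $N_+-N_-=rn$ on both sides, and we obtain
$$\sZ^+(A,B)=\sZ^-(A,B)\cdot\sZ^-(0,\C^r).$$
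Applied to $(S,0)$, this reads $\sZ^+(S,0)=\sZ^-(0,\C^r)$.
\end{proof}

\section{Dimensional reduction}

\subsection{Quot schemes and critical loci}

Put $\kappa=t_1t_2t_3$ and $S=1+t_4+\dots+t_4^{r-1}$. In this subsection we work with the full torus $\TT$. Consider the exact sequence of $R$-modules
\begin{equation}\label{ses}
0\to E\to R[x_4]/(x_4^r)\to\O_C\to0.
\end{equation}
If $C\neq\varnothing$, then $\O_C$ has depth 1 over $R$. So in all cases $E$ has a minimal $\Z^4$-graded resolution of the form
$$0\to R\otimes\kappa B\xrightarrow{\ d\ }R\otimes A\to E\to0.$$
This defines representations $A,B$ of $\TT$. They satisfy
\begin{equation}\label{class}
A-\kappa B=S-P_{123}Z_C,\qquad\dim A-\dim B=r.
\end{equation}

Let $E^\dagger:=\Ext^1_R(E,\kappa R)$. It is the cokernel of the transpose of $d$, and is minimally generated by $B^*$. By local duality and \eqref{ses}, its graded dual is $H^2_{\mathfrak m}(E)=H^1_{\mathfrak m}(\O_C)=H$, where $\mathfrak m=(x_1,x_2,x_3)$. This identification respects the action of $x_4$. In particular $\wt A\subseteq\wt E$ and $\wt B\subseteq\wt H$, so \eqref{star} follows from (c).

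Choose homogeneous bases of $A$ and $B$. Then $f$ is a collection of vectors $f_i\in V$, and $g$ is a collection of covectors $g_j\in V^*$. Each entry $d_{ij}$ of $d$ is a scalar multiple of a monomial. We evaluate monomials on matrices in the order $\sx_1^a\sx_2^b\sx_3^c$. The function
$$W:=\tr\big(\sx_1(\sx_2\sx_3-\sx_3\sx_2)\big)+\sum_{i,j}g_j\,d_{ij}(\sx)\,f_i$$
on $M=M_n^\pm(A,B)$ has character $\kappa$. Let $\Cr^\pm\subseteq M$ be its critical scheme. It is cut out by
\begin{equation}\label{eqs}
\sum_id_{ij}(\sx)f_i=0\ \ \text{for all }j,\qquad\sum_jg_jd_{ij}(\sx)=0\ \ \text{for all }i,
\end{equation}
and by three equations which say that the $\sx_i$ commute up to terms bilinear in $f$ and $g$. Therefore, as schemes,
\begin{align*}
\Quot^+&:=\Cr^+\cap\{g=0\}=\Quot_{\C^3}(E,n),\\
\Quot^-&:=\Cr^-\cap\{f=0\}=\Quot_{\C^3}(E^\dagger,n).
\end{align*}
The universal quotients are $E\to V$ and $E^\dagger\to V^*$. A point of $\Quot^-$ supported at the origin is the same as an $R$-submodule $V\subseteq H$ of length $n$. The tangent spaces are $\Hom_R(\ker(E\to V),V)$ and $\Hom_R(V,H/V)$ respectively.

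At a $\TT$-fixed point of $M$, the space $V$ is $\Z^4$-graded. On $M^+$, each weight of $V$ is $\geqslant$ a weight of $A$, so $g=0$ by \eqref{star}. Dually, $f=0$ on the fixed locus of $M^-$. Hence $(\Cr^\pm)^\TT=(\Quot^\pm)^\TT$. By (a), this scheme consists of finitely many reduced points. They are the graded $R$-module quotients of $E$, respectively the graded $R$-submodules of $H$, of length $n$. We label each of them by its character $K$.

The scheme $\Cr^\pm$ is the zero locus of the invariant section $dW$ of $\kappa^{-1}\Omega_M$. So it has a perfect obstruction theory with virtual tangent bundle $T_M-\kappa^{-1}\ol T_M$ and obstruction sheaf $\kappa^{-1}\Omega_{\Cr^\pm}$. By \eqref{tangent}, \eqref{class} and $\ol P_{123}=-\kappa^{-1}P_{123}$, the virtual tangent space at $K$ is
\begin{equation}\label{TK}
\mathsf T_K=\ol SK-\kappa^{-1}S\ol K-\ol P_{123}\big(\ol Z_CK+Z_C\ol K+K\ol K\big).
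\end{equation}
The virtual structure sheaf pushes forward to the Koszul class $\Lambda_{-1}(\kappa T_M)$. Twist it by the square root $\kappa^{-\frac12\dim M}\det\Omega_M$ of the virtual canonical bundle. The result is $(-\kappa^{\frac12})^{\dim M}\Lambda_{-1}(\kappa^{-1}\Omega_M)$. So the $K$-theoretic virtual localization formula \cite{Qu,O} gives
\begin{equation}\label{loc}
\widehat\chi_u\big(M_n^\pm(A,B)\big)\big|_{u=\kappa^{-1}}=\sum_{K\in(\Quot^\pm)^\TT}[-\mathsf T_K].
\end{equation}

\subsection{Restriction to the Calabi-Yau torus}

Call a point of $\Quot^\pm$ \emph{$x_4$-stable} if the corresponding submodule of $E$, respectively $E^\dagger$, is preserved by $x_4$. The $x_4$-stable $\TT$-fixed points of $\Quot^+$ are the DT configurations of size $n$ contained in $\{w_4<r\}$. Those of $\Quot^-$ are all the PT configurations of size $n$.

The remaining terms of \eqref{loc} need not be regular along $T$ individually. We show that their sum vanishes there.

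\begin{proposition}\label{CYrestr}
If $K$ is $x_4$-stable, then $\ct(\mathsf T_K|_T)\leqslant0$. The rational function \eqref{loc} is regular at the generic point of $T$, and its restriction to $T$ is
$$\sum_{K\ x_4\text{-stable}}\big[-\mathsf T_K|_T\big].$$
\end{proposition}

\begin{proof}
Drop the superscript $\pm$, and let $Q:=\Quot^T$. All modules parametrized by $Q$ are supported at the origin, so $Q$ is projective.

\smallskip
\emph{Step 1: $Q$ is open and closed in $\Cr^T$.} It is clearly closed. On $(\Cr^+)^T$, the map $g$ is a section of the weight zero part of the bundle $\mathcal Hom(V,B)$. The second set of equations in \eqref{eqs} says that $g$ is killed by a homomorphism of vector bundles. At a point $E\twoheadrightarrow V$ of $Q$, the kernel of this homomorphism is
$$\Hom_R(E^\dagger,V^*)^T=\Hom_R(V,H)^T\subseteq\Hom_R(E,H)^T,$$
which is zero by Lemma \ref{vanish}(1). So near $Q$ the homomorphism is the inclusion of a subbundle, and $g$ vanishes there scheme theoretically. On $(\Cr^-)^T$, the same argument applies to $f$ and the first set of equations. The kernel is now $\Hom_R(E,V)^T\subseteq\Hom_R(E,H)^T=0$.

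It follows that the $T$-fixed part of the obstruction theory of $\Cr$ is a perfect obstruction theory on $Q$ \cite{GP}. Its obstruction sheaf is $\mathrm{Ob}_Q=(\kappa^{-1}\Omega_\Cr|_Q)^T$.

\smallskip
\emph{Step 2: the $x_4$-stable points of $Q$ are isolated and $\TT$-fixed.} Let $K$ be $x_4$-stable and $\TT$-fixed. By Lemma \ref{vanish}(2) or (3), the tangent space of $Q$ at $K$ is zero. So $K$ is an isolated reduced point of $Q$, and by Step 1 also of $\Cr^T$. In particular, $\ct(\mathsf T_K|_T)\leqslant0$ and $[-\mathsf T_K]$ restricts to $[-\mathsf T_K|_T]$.

Write $\TT=T\times\C^*$ with $\C^*=\{(1,1,1,z)\}$. The $x_4$-stable locus in $Q$ is closed and $\C^*$-invariant. Any point of it has a limit as $z\to0$, which is one of the isolated points just found, and so the point equals its limit.

Let $Q'$ be the complement of these points in $Q$. It is projective, and it contains no $x_4$-stable point.

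\smallskip
\emph{Step 3: $[Q']^\vir=0$.} The endomorphism $x_4$ of $E$ induces a vector field on $\Quot^+$. Its value at $E'\subseteq E$ is the composition
$$E'\hookrightarrow E\xrightarrow{\ x_4\ }E\twoheadrightarrow E/E'.$$
The same construction with $E^\dagger$ gives a vector field on $\Quot^-$. In both cases the vector field has character $t_4$, and its zeros are exactly the $x_4$-stable points. On $T$ we have $t_4=\kappa^{-1}$, so contraction with it gives a $T$-equivariant map
$$\kappa^{-1}\Omega_\Cr|_Q\twoheadrightarrow\kappa^{-1}\Omega_{\Quot}|_Q\to\O_Q.$$
The fixed part of this map is a cosection $\mathrm{Ob}_Q\to\O_Q$ which is surjective on $Q'$. A perfect obstruction theory with a surjective cosection has zero virtual class \cite[Thm.~1.1]{KL}.

\smallskip
\emph{Step 4: the terms from $Q'$ cancel.} Put $t_4=\kappa^{-1}e^\epsilon$, where $\epsilon$ is the equivariant parameter of $\C^*$. Decompose the virtual tangent bundle of $\Cr$ along $Q'$ as $\sum_\tau\tau\otimes\mathcal V_\tau$. Here $\tau$ runs over characters of $T$, and $\mathcal V_\tau$ is a $\C^*$-equivariant virtual bundle. Let $\gamma$ be the multiplicative characteristic class in which an equivariant Chern root $\xi$ of $\mathcal V_\tau$ contributes
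$$\frac1{\tau^{\frac12}e^{\xi/2}-\tau^{-\frac12}e^{-\xi/2}}\quad\text{if }\tau\neq1,\qquad\qquad\frac\xi{e^{\xi/2}-e^{-\xi/2}}\quad\text{if }\tau=1.$$
Both expressions are invertible power series in $\xi$ over $\Bbbk=\Q(t_1^{\frac12},t_2^{\frac12},t_3^{\frac12})$. The virtual tangent bundle of $Q'$ is $\mathcal V_1$. So virtual localization \cite{GP} for the $\C^*$-action on $Q'$ gives
$$\sum_{K\text{ not }x_4\text{-stable}}[-\mathsf T_K]=\int_{[Q']^\vir}\gamma\ \in\ \Bbbk[\![\epsilon]\!].$$
The value at $\epsilon=0$ is an integral over the non-equivariant virtual class of $Q'$. It vanishes by Step 3.
\end{proof}

\subsection{The vertex correspondence}

\begin{proof}[Proof of Theorem \ref{vertex}]
Work on $T$. Let $K$ be a DT or PT configuration contained in $\{w_4<r\}$, and put $G=(t_4^{-1}+\dots+t_4^{1-r})K$. Since $\kappa^{-1}=t_4$, formula \eqref{TK} becomes
$$\mathsf T_K=\sv_K-t_4^r\ol K+G-\ol G.$$
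All boxes of $K$ have $w_3\geqslant0$ and $w_4<r$. It follows that $\ct(t_4^r\ol K)=0$ and $\ct G=\delta(K)$. Hence $\ct\sv_K=\ct\mathsf T_K\leqslant0$ by Proposition \ref{CYrestr}, and $\sw(K)$ is well defined. As $\rk G=(r-1)|K|$, equation \eqref{sign} gives
\begin{equation}\label{compare}
[-\mathsf T_K]=(-1)^{r|K|}\,\sw(K)\big|_{y=t_4^r}.
\end{equation}

Fix $N$. There are finitely many configurations of size $\leqslant N$ for $C$ and for $\varnothing$, and for all large $r$ they lie in $\{w_4<r\}$. The pair of representations attached to the empty curve is $(S,0)$. Set $u=\kappa^{-1}$ in Proposition \ref{wall} and restrict to $T$. By Proposition \ref{CYrestr} and \eqref{compare}, after replacing $q$ by $(-1)^rq$ we obtain
$$\sV_C^\DT=\sV_C^\PT\cdot\sV_\varnothing^\DT\mod q^{N+1}\qquad\text{at }y^{\frac12}=t_4^{\frac r2},\text{ for all large }r.$$
Each weight $\sw(K)=\pm[-\sv_K]\prod_{w\in K}[yt^{-w}]$ is a Laurent polynomial in $y^{\frac12}$ over $\Bbbk$. So the congruence holds identically in $y$. Since $N$ was arbitrary, the first assertion follows.

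For the second assertion, recall the definition of the vertices in \cite[Sect.~2.3--2.5]{CKM}. A fixed point with character $Z=Z_C+K$ contributes $\pm[-\widetilde\sv_Z]$. If the legs are in the first two directions, then
$$\widetilde\sv_Z=Z-y\ol Z-\ol P_{123}Z\ol Z+(\text{terms depending only on the legs}).$$
Hence $\widetilde\sv_Z=\widetilde\sv_{Z_C}+\sv_K-y\ol K$. With our signs, the two vertices are therefore $\sV_C^\DT$ and $\sV_C^\PT$, each multiplied by $[-\widetilde\sv_{Z_C}]$ and by the same power of $q$.

For legs in other directions, permute the coordinates. The only asymmetry in the definition of $\widetilde\sv_Z$ is the choice of a square root, which affects only the sign of each term. By Lemma \ref{symm}, the factor $\sV^\DT_\varnothing$ is unaffected.
\end{proof}

\begin{remark}
For $C=\varnothing$, the series $\sZ^+(S,0)|_{u=\kappa^{-1}}$ is the rank $r$ $K$-theoretic DT series of $\C^3$. By \cite{FMR}, after $q\mapsto(-1)^rq$ its restriction to $T$ is the value at $y=t_4^r$ of
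$$\mathrm{Exp}\bigg(\frac{[t_1t_2][t_1t_3][t_2t_3][y]}{[t_1][t_2][t_3][t_4][y^{\frac12}q][y^{\frac12}q^{-1}]}\bigg).$$
The same interpolation in $y$ shows that $\sV^\DT_\varnothing$ equals this series. This is Nekrasov's formula, first proved by Kool-Rennemo \cite{KR}. It is not needed for Theorems \ref{global} and \ref{vertex}.
\end{remark}

\section{Global correspondence}

We compare each fixed point with its underlying curve. Their difference is supported at the fixed points of $X$, so no edge terms arise.

\begin{proof}[Proof of Theorem \ref{global}]
Let $C\subseteq X$ be a proper $\TT$-fixed Cohen-Macaulay curve in class $\beta$, taken to be empty if $\beta=0$. Let $p_\alpha$ be the fixed points of $X$, and let $C_\alpha$ be the part of $C$ in the chart $U_\alpha\cong\C^4$ around $p_\alpha$.

Each $C_\alpha$ has at most two legs. Otherwise the weight zero part of $\Gamma(C_\alpha\setminus0,\O)/\Gamma(C_\alpha,\O)$ would have dimension $\geqslant2$. Its lines would generate infinitely many graded submodules of bounded length. These would give infinitely many fixed points in some $P_n(X,\beta)$, contrary to the hypothesis. Order the coordinates of each chart so that the legs lie along the first two axes.

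A fixed point of either moduli space with underlying curve $C$ is the same as a collection of configurations $K_\alpha$, one for each chart. In $T$-equivariant $K$-theory with compact support,
$$F=\O_C+\sum_\alpha K_\alpha\,\O_{p_\alpha}.$$
Expand $T_F^\vir$ bilinearly, using the Koszul resolution of $\O_{p_\alpha}$. In the characters of the chart $U_\alpha$, the point $p_\alpha$ contributes
$$K_\alpha+\ol K_\alpha-P_{1234}\big(\ol Z_{C_\alpha}K_\alpha+Z_{C_\alpha}\ol K_\alpha+K_\alpha\ol K_\alpha\big).$$
Since $P_{1234}=P_{123}+\ol P_{123}$ on $T$, we get
\begin{align*}
T_F^\vir&=T_{\O_C}^\vir+\sum_\alpha\big(\sv_{K_\alpha}+\ol{\sv_{K_\alpha}}\big),\\
\chi(X,L\otimes F)&=\chi(X,L\otimes\O_C)+\sum_\alpha\ell_\alpha K_\alpha,
\end{align*}
where $\ell_\alpha$ is the character of $L$ at $p_\alpha$.

Let $\sw(C)$ be the term of $\O_C$ in \eqref{genus}, with any fixed sign, and with $\sw(C)=1$ for the empty curve. The two formulae above show that the sign of $F$ can be chosen so that its term equals
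$$\sw(C)\prod_\alpha\sw(K_\alpha).$$
Here the factor with index $\alpha$ is evaluated at the characters of $U_\alpha$, with $\ell_\alpha^{-1}y$ in place of $y$. Summing over all fixed points and applying Theorem \ref{vertex} in each chart,
\begin{align*}
\sum_nI_{n,\beta}(L,y)\,q^n&=\sum_C\sw(C)\,q^{\chi(\O_C)}\prod_\alpha\sV^\DT_{C_\alpha}\\
&=\Big(\sum_C\sw(C)\,q^{\chi(\O_C)}\prod_\alpha\sV^\PT_{C_\alpha}\Big)\prod_\alpha\sV^\DT_\varnothing.
\end{align*}
The last product can be taken out of the sum because, by Lemma \ref{symm}, it does not depend on the orderings chosen for $C$. The two factors are $\sum_nP_{n,\beta}(L,y)\,q^n$ and $\sum_nI_{n,0}(L,y)\,q^n$.
\end{proof}

\begin{remark}
The cohomological correspondences derived from the vertex conjecture in \cite[Thms.~1.12, 1.15]{CKM} are now unconditional. This includes the vertex conjecture of Cao-Kool \cite{CK}. Moreover, $\delta(K)=0$ when $K\subseteq\{w_4=0\}$. So our signs satisfy the compatibility assumed for the reduction to 3-folds in \cite[Thms.~1.8, 1.10]{CKM}.
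\end{remark}

\end{document}
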